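\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tr}{\mathop{\textup{Tr}}}

\title[The spectral variety of the XXZ spin chain]{The spectral variety of the XXZ spin chain with reflecting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The eigenvalues of the transfer operator of the XXZ spin-$\frac12$ chain with general reflecting boundaries are algebraic functions of the inhomogeneities. We determine all irreducible components of the variety that they sweep out. The boundary parameters are arbitrary, and so is the anisotropy $\Delta\neq0,\pm1$, roots of unity included. Every component is rational. The characteristic polynomial of the transfer operator is reducible if and only if Nepomechie's boundary constraint holds. When the constraint fails, the eigenvalues correspond bijectively to the solutions of one explicit quadratic Wronskian equation, also for the homogeneous chain. Finally we classify the chains with at least three sites that have an eigenvalue which is a symmetric rational function of the inhomogeneities. Apart from the states without Bethe roots, such eigenvalues exist only for explicit two-parameter families of boundaries at the Razumov-Stroganov anisotropy.
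\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Heisenberg spin chains}
The XXZ spin-$\frac12$ chain on $n$ sites with arbitrary magnetic fields at both ends is integrable: its Hamiltonian is a logarithmic derivative of Sklyanin's \cite{Sk} transfer operator. Stokman and Vlaar \cite{SV} derived this operator from the double affine Hecke algebra of type $\widetilde C_n$. In their description the chain depends on an anisotropy $\kappa$, on boundary parameters $\kappa_0,\kappa_n,\upsilon_0,\upsilon_n,\psi_0,\psi_n$, and on inhomogeneities $\bm t=(t_1,\ldots,t_n)$. The spectrum depends on $\psi_0,\psi_n$ only through $\psi=\psi_0\psi_n$.

For generic parameters, they showed that the associated reflection quantum KZ equations have an invariant Laurent polynomial solution exactly when $\psi q^m=(\kappa_0\kappa_n\kappa^{n-1})^{\pm1}$ for a suitable integer $m$. The spin chain itself lives at $q=1$, and the known combinatorial points lie at roots of unity. Both are outside that generic regime. In this paper we describe the algebraic structure of the spectrum without genericity assumptions. Our only restriction on the parameters is $\kappa^4\neq1$, which excludes the isotropic and the free fermion chain.

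\subsection{Boundary constraints and the spectral variety}
The conventional Bethe ansatz applies when the boundary parameters satisfy a constraint found by Nepomechie \cite{Ne1} and by Cao, Lin, Shi and Wang \cite{CLSW}. In the present parameters it reads
\begin{equation}\label{Nep}
\psi^{\pm1}\in\kappa^{j}\cdot\{\kappa_0\kappa_n,\ -\kappa_0/\kappa_n,\ \upsilon_0\upsilon_n,\ -\upsilon_0/\upsilon_n\}
\quad\text{for some }j\in\{1-n,3-n,\ldots,n-1\}.
\end{equation}
Under this constraint the spectrum falls apart into two Bethe sectors \cite{NR}. For the relation with the two-boundary Temperley-Lieb algebra see \cite{dGP,CGJS}.

One may ask whether these sectors decompose further, and whether the spectrum can split for some other reason, for instance at a root of unity. These are questions about the \emph{spectral variety} $\Sigma$. It consists of the pairs $(P,\Lambda)$, where $P=\prod_i(z+z^{-1}-t_i-t_i^{-1})$ encodes the inhomogeneities and $\Lambda$ is an eigenvalue.

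Theorem \ref{components} lists the irreducible components of $\Sigma$. There is one component for each \emph{resonance}, that is, for each Baxter equation with fewer than $n/2$ Bethe roots that the boundary parameters allow. There is one further component, unless $n$ is odd and some resonance has $(n-1)/2$ roots. All components are rational varieties. It follows that \eqref{Nep} is necessary and sufficient for the characteristic polynomial of the transfer operator to be reducible (Corollary \ref{charpoly}).

\subsection{Wronskian equations}
Without the constraint, the spectrum has been described by a Baxter equation with an additional inhomogeneous term \cite{CYSW,KMN}, and by nonpolynomial $Q$-functions \cite{LP}. For periodic chains there is a description by the Wronskian of two polynomials \cite{PS}, which is well suited to proving completeness \cite{MTV}. Nepomechie \cite{Ne2} found a Wronskian equation for diagonal boundaries, and asked for an extension of his results to nondiagonal ones.

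We show in Theorem \ref{Bethe} that if \eqref{Nep} fails, the eigenvalues correspond bijectively, with multiplicities, to the solutions $\pm(Q_1,Q_2)$ of
\begin{equation}\label{introW}
P=w\,Q_1^+Q_1^--u\,Q_2^+Q_2^-+h\,\frac{Q_1^+Q_2^--Q_1^-Q_2^+}{z-z^{-1}},\qquad Q^\pm(z)=Q(\kappa^{\pm1}z).
\end{equation}
Here $Q_1,Q_2$ are polynomials in $z+z^{-1}$ of degrees at most $\lfloor n/2\rfloor$ and $\lfloor (n-1)/2\rfloor$. The coefficients $h,u,w$ are explicit polynomials of degree at most two that depend only on the parameters and on the parity of $n$. The homogeneous chain is included. If \eqref{Nep} holds, finitely many equations of the same kind give the whole spectrum.

All results come from one construction. We show that an eigenvalue is the same thing as a $2\times2$ matrix $N(z)$, independent of the inhomogeneities, together with a polynomial vector, up to gauge transformations (Proposition \ref{correspondence}). The matrices $N$ can be classified by hand. For even $n$ and generic parameters there is only one, and it is the Askey-Wilson \cite{AW} difference equation in matrix form.

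Viewing a Bethe state as a line subbundle of a difference connection is the idea of $q$-opers \cite{KSZ}. Reflection invariant $q$-opers were related to the conventional Bethe equations of open chains in \cite{KSS}. For symmetric difference equations and their moduli see \cite{Ra}.

\subsection{Razumov-Stroganov points}
At $\Delta=-\frac12$ certain XXZ chains have an explicit eigenvalue, whose eigenvector has remarkable combinatorial properties \cite{St,RS}. With two open boundaries this is the ground state of the $O(1)$ loop model \cite{dGPS}. Its study by quantum KZ methods relies on the eigenvalue being rational in the inhomogeneities.

Theorem \ref{RSthm} determines, for $n\geq3$, all eigenvalues that are rational functions of $P$. There are two kinds. The first kind has no Bethe roots; it includes the $q=1$ case of the condition of Stokman and Vlaar. The second kind requires $\kappa^6=1$ and leaves two boundary parameters free. It contains the $O(1)$ loop model, and also families in which the conditions couple the two boundaries.

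\subsection{Outlook}
We do not construct eigenvectors, and we do not compute the degrees and multiplicities of the components when \eqref{Nep} holds. Inhomogeneities that form a string are excluded. The XYZ chain is not treated; it is natural to expect the elliptic hypergeometric equation to replace the Askey-Wilson equation there.

\subsection*{Notational conventions}
We fix $n\geq2$ and $\kappa\in\C^*$ with $\kappa^4\neq1$. Put
\[
X=z+z^{-1},\qquad s=z-z^{-1},\qquad \cR=\C[z^{\pm1}],\qquad \cP=\C[X].
\]
Let $\cR_k$ be the span of the $z^j$ with $|j|\leq k$, and let $\cP_k=\cP\cap\cR_k$. These spaces are zero for $k<0$. Elements of $\cP$ are always evaluated as functions of $z$. We write
\[
\bar f(z)=f(z^{-1}),\qquad f^\pm(z)=f(\kappa^{\pm1}z),\qquad f^{\pm\pm}(z)=f(\kappa^{\pm2}z),
\]
entrywise for vectors and matrices. The symbol $\bar f^\pm$ means $(\bar f)^\pm$, so that $\overline{f^\pm}=\bar f^\mp$. For column vectors of length two, $[\mathbf x,\mathbf y]=x_1y_2-x_2y_1$.

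\section{The transfer operator and the spectral variety}

\subsection{Boundary parameters}
Let $\kappa_0,\kappa_n,\upsilon_0,\upsilon_n,\psi_0,\psi_n\in\C^*$. Set $\psi=\psi_0\psi_n$, $c=\psi+\psi^{-1}$ and
\[
(a_1,a_2,a_3,a_4)=(\kappa_0\upsilon_0,\ -\kappa_0\upsilon_0^{-1},\ \kappa_n\upsilon_n,\ -\kappa_n\upsilon_n^{-1}).
\]
For $I\subseteq\{1,2,3,4\}$ put $b_k^I=a_k^{-1}$ if $k\in I$ and $b_k^I=a_k$ otherwise. Define
\[
g_I=\kappa_0\kappa_n\prod_{k\in I}a_k^{-1},\qquad A_I=g_I^{-1}z^{-2}\prod_{k=1}^4(1-b_k^Iz),\qquad A=A_\emptyset .
\]
The coefficients of $z^{\pm2}$ in $A_I$ are $g_I^{\pm1}$. For every $I$,
\[
A_I\bar A_I=D:=\prod_{k=1}^4(X-a_k-a_k^{-1}).
\]

\begin{lem}\label{halves}
An element $m\in\cR_2$ satisfies $m\bar m=D$ and $m(\pm1)=A(\pm1)$ if and only if $m=A_I$ for some $I$ of even cardinality.
\end{lem}
\begin{proof}
We have $A_I(1)=(-1)^{\#I}A(1)$ and $A_I(-1)=A(-1)$, which gives one implication.

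Conversely, comparing zeros shows that $m=\pm A_I$ for some $I$. If $A(-1)\neq0$ the sign is $+$. Otherwise some $a_k$ equals $-1$. Adding $k$ to $I$ or removing it then changes the sign of $A_I$, so we may again assume that $m=A_I$. If $A(1)\neq0$ then $\#I$ is even. Otherwise some $a_k$ equals $1$, and adding or removing this $k$ does not change $A_I$.
\end{proof}

\begin{defi}
A resonance is a pair $(m,M)$, where $m=A_I$ with $\#I$ even and $M$ is an integer with $0\leq M\leq(n-1)/2$, such that
\[
g_I\kappa^{n-1-2M}\in\{\psi,\psi^{-1}\}.
\]
\end{defi}

Subsets $I$ that give the same Laurent polynomial $m$ give the same resonance. The numbers $g_I$ with $\#I$ even are the four numbers in braces in \eqref{Nep} and their inverses. Hence a resonance exists if and only if \eqref{Nep} holds.

\subsection{The transfer operator}
We use the matrices of \cite[\S4.1]{SV}. For $j=0,n$ write $\kappa_j'=\kappa_j^{-1}-\kappa_j$, $\upsilon_j'=\upsilon_j^{-1}-\upsilon_j$ and $d_j(x)=\kappa_j^{-1}+\upsilon_j'x-\kappa_jx^2$, so that $A=z^{-2}d_0(z)d_n(z)$. The matrices are
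\begin{align*}
r(x)&=\frac1{1-\kappa^2x}\left(\begin{smallmatrix}1-\kappa^2x&0&0&0\\0&\kappa(1-x)&1-\kappa^2&0\\0&(1-\kappa^2)x&\kappa(1-x)&0\\0&0&0&1-\kappa^2x\end{smallmatrix}\right),\\
k^l(x)&=\frac1{d_0(x)}\begin{pmatrix}\kappa_0'x^2+\upsilon_0'x&\psi_0(1-x^2)\\ \psi_0^{-1}(1-x^2)&\kappa_0'+\upsilon_0'x\end{pmatrix},\\
k^r(x)&=\frac1{d_n(x)}\begin{pmatrix}\kappa_n'+\upsilon_n'x&\psi_n^{-1}(1-x^2)\\ \psi_n(1-x^2)&\kappa_n'x^2+\upsilon_n'x\end{pmatrix}.
\end{align*}
With $\theta=\mathrm{diag}(\kappa^{-1/2},\kappa^{1/2})$, the transfer operator on $(\C^2)^{\otimes n}$ is
\[
T(x;\bm t)=\Tr\nolimits_0\bigl(\theta_0k^l_0(\kappa^2x)\theta_0\,r_{01}(x/t_1)\cdots r_{0n}(x/t_n)\,k^r_0(x)\,r_{n0}(xt_n)\cdots r_{10}(xt_1)\bigr).
\]
We put $P=\prod_i(X-t_i-t_i^{-1})$ and clear denominators:
\[
\TT(z;\bm t)=z^{-2}d_0(\kappa z)\,d_n(z/\kappa)\,P(\kappa z)\,T(z/\kappa;\bm t).
\]
The entries of $\TT$ lie in $\cR_{n+2}$ as functions of $z$. They are Laurent polynomials in all parameters and in $\bm t$, with exponents in $\{-1,0,1\}$ in each $t_i$.

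We quote four known facts. They are identities of rational functions, so after clearing denominators they hold for all parameters.
\begin{enumerate}
\item[{\bf(T1)}] The operators $\TT(z;\bm t)$ commute for fixed $\bm t$.
\item[{\bf(T2)}] For generic $\bm t$, permuting or inverting the $t_i$ conjugates $\TT(z;\bm t)$ by an operator independent of $z$.
\item[{\bf(T3)}] $T(t_i;\bm t)T(t_i^{-1};\bm t)=\Phi(t_i)\Phi(t_i^{-1})$, where $\Phi(x)=\kappa\,\dfrac{d_0(x)(1-\kappa^4x^2)}{d_0(\kappa^2x)(1-\kappa^2x^2)}$.
\item[{\bf(T4)}] $\TT(z;\bm t)=\TT(z^{-1};\bm t)$.
\end{enumerate}
The first three are in \cite[\S4.3]{SV}. The fourth is the crossing relation $t(-u-\eta)=t(u)$ of \cite[\S4.1]{CYSW}. Indeed, put $x=e^{2u}$ and $\kappa=e^\eta$. The gauge transformations $\mathrm{diag}(x^{-1/4},x^{1/4})$ and $\mathrm{diag}(t_i^{-1/4},t_i^{1/4})$ turn our matrices into those of \cite{CYSW}, and turn $\TT$ into a constant multiple of $t(u)$.

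By an \emph{eigenvalue} we mean a joint eigenvalue $\Lambda\in\cP_{n+2}$ of the operators $\TT(z;\bm t)$. By (T2) and continuity, the eigenvalues and their algebraic multiplicities depend on $\bm t$ only through $P$.

\subsection{The spectral variety}
For $P\in\cP_n$ and $\Lambda\in\cP_{n+2}$ we always write
\[
F=sP,\qquad G=s\Lambda .
\]
We call $P$ \emph{admissible} if it has degree $n$ and $F^+,F^-$ are coprime in $\cR$. This means that no two of the numbers $\pm1,t_i^{\pm1}$ have ratio $\kappa^2$. The homogeneous chain, $P=(X-2)^n$, is admissible.

\begin{defi}
The spectral variety $\Sigma$ is the set of pairs $(P,\Lambda)$, with $P$ monic and admissible and $\Lambda\in\cP_{n+2}$, that satisfy the following conditions.
\begin{enumerate}
\item[{\bf(S1)}] The coefficient of $X^{n+2}$ in $\Lambda$ is $c$ times the coefficient of $X^n$ in $P$.
\item[{\bf(S2)}] $G(\pm\kappa)=A(\pm1)F(\pm\kappa^2)$.
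\item[{\bf(S3)}] $F$ divides $G^+G^--DF^{++}F^{--}$ in $\cR$.
\end{enumerate}
We write $\Sigma_P$ for the fibre of $\Sigma$ over $P$.
\end{defi}

For fixed $P$, the solutions of (S1) and (S2) form an affine space $\Lambda_*+s^+s^-\cP_{n-1}$. By (S2) the symmetric Laurent polynomial in (S3) vanishes at $z=\pm1$, so it equals $s^2H$ with $H\in\cP$. Condition (S3) then says that the remainder of $H$ modulo $P$ vanishes. Thus $\Sigma_P$ is given by $n$ quadratic equations in $n$ unknowns.

\begin{lem}\label{finite}
Let $P$ be monic and admissible. Then $\Sigma_P$ is finite and contains all eigenvalues.
\end{lem}
\begin{proof}
Suppose that $\Sigma_P$ is infinite. Then the quadratic parts of the equations have a nonzero common solution, that is, $P$ divides $s^+s^-s^{++}s^{--}R^+R^-$ for some $0\neq R\in\cP_{n-1}$. By admissibility $P$ is coprime to the first four factors. So $P=p_1p_2$ in $\cR$ with $p_1\mid R^+$ and $p_2\mid R^-$. The elements $p_1^-$ and $p_2^+$ are coprime and divide $R$. Hence $R$ has at least $2n$ zeros in $\C^*$, counted with multiplicity, which is impossible.

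We now check (S1)--(S3) for an eigenvalue. At $x=0$ the products $r_{01}\cdots r_{0n}$ and $r_{n0}\cdots r_{10}$ are upper and lower triangular in the auxiliary space. They have the same two diagonal entries, whose product is $\kappa^n$. Since $k^l(0)_{11}=k^r(0)_{22}=0$, we get $d_0(0)d_n(0)T(0;\bm t)=\kappa^nc$. With (T4) this gives (S1).

From $k^r(\pm1)=1$ and $r_{12}(x)r_{21}(x^{-1})=1$ we get
\[
T(\pm1;\bm t)=\Tr\bigl(\theta k^l(\pm\kappa^2)\theta\bigr)=(\kappa+\kappa^3)\,d_0(\pm1)/d_0(\pm\kappa^2),
\]
which is (S2).

By (T3) and (T4), the operator $(s\TT)^+(s\TT)^--DF^{++}F^{--}$ vanishes at $z=t_i^{\pm1}$. It also vanishes at $z=\pm1$. It is therefore divisible by $s^2P$ for generic $\bm t$, and by continuity for all $\bm t$. This gives (S3).
\end{proof}

We show in Theorem \ref{Bethe} that, conversely, every point of $\Sigma_P$ is an eigenvalue.

\section{Boundary matrices}

\subsection{The Wronskian}
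Let $e$ be an integer with $0\leq e\leq n-1$ and $e\equiv n-1\pmod2$. Put
\[
k_1=\tfrac12(n-1+e),\qquad k_2=\tfrac12(n-1-e),\qquad V_e=\cP_{k_1}\oplus\cP_{k_2}.
\]
The space $V_e$ has dimension $n+1$. We write its elements as column vectors $\bQ=(Q_1,Q_2)^T$.

\begin{defi}
A boundary matrix of type $e$ is a matrix
\[
N=\begin{pmatrix}\bar m&su\\ sw&m\end{pmatrix},\qquad m=\sum_{j=-2}^2m_jz^j,\quad u\in\cP_{1+e},\quad w\in\cP_{1-e},
\]
such that
\begin{equation}\label{bm}
\det N=D,\qquad m(\pm1)=A(\pm1),\qquad \kappa^em_2+\kappa^{-e}m_{-2}=c.
\end{equation}
It is called triangular if $w=0$.
\end{defi}

The prescribed shape of $N$ is equivalent to the two conditions $\bar N=\mathrm{adj}\,N$ and $N_{ij}\in\cR_{k_i-k_j+2}$. With $Z(z)=\mathrm{diag}(z^{k_1},z^{k_2})$ put
\[
N_\infty=\kappa^{n-1}\lim_{z\to\infty}z^{-2}Z(\kappa z)^{-1}N(z)Z(z/\kappa).
\]
Then $\det N_\infty=1$, and the last two conditions in \eqref{bm} say that $N(\pm1)=A(\pm1)\,\mathrm{Id}$ and $\Tr N_\infty=c$.

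For $\bQ\in V_e$ define $W_N(\bQ)$ and $L_N(\bQ)$ by
\begin{equation}\label{WL}
s\,W_N(\bQ)=[\bQ^+,N\bQ^-],\qquad s\,L_N(\bQ)=[\bQ^{++},N^+N^-\bQ^{--}].
\end{equation}
Explicitly,
\begin{equation}\label{Wexplicit}
W_N(\bQ)=wQ_1^+Q_1^--uQ_2^+Q_2^-+\frac{mQ_1^+Q_2^--\bar mQ_1^-Q_2^+}{s}.
\end{equation}

The \emph{gauge group} $\Gamma_e$ consists of the matrices $\gamma\in\mathrm{SL}_2(\cP)$ with $\gamma_{ij}\in\cP_{k_i-k_j}$. Thus $\Gamma_0=\mathrm{SL}_2(\C)$, and $\Gamma_e$ is upper triangular for $e>0$. It acts on pairs by
\[
(N,\bQ)\mapsto(\gamma^+N(\gamma^-)^{-1},\gamma\bQ).
\]
This action preserves the set of boundary matrices of type $e$, as well as $W_N(\bQ)$ and $L_N(\bQ)$.

\begin{lem}\label{forward}
The functions $P=W_N(\bQ)$ and $\Lambda=L_N(\bQ)$ lie in $\cP_n$ and $\cP_{n+2}$ respectively, and they satisfy \textup{(S1)--(S3)}.
\end{lem}
\begin{proof}
Put $\bv=N^-\bQ^{--}$, so that $\bar\bv=(\mathrm{adj}\,N^+)\bQ^{++}$. Formula \eqref{Wexplicit} shows that $P\in\cP$. From \eqref{WL} we get
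\begin{equation}\label{minors}
[\bQ,\bv]=F^-,\qquad[\bQ,\bar\bv]=-F^+,\qquad[\bar\bv,\bv]=G .
\end{equation}
In particular $\bar G=-G$, so $\Lambda\in\cP$. Cramer's rule gives
\begin{equation}\label{syz}
G\bQ=F^+\bv+F^-\bar\bv .
\end{equation}

Write $\bQ=Z(z)(\bq+o(1))$ as $z\to\infty$. Then
\begin{equation}\label{asym}
F=z^{n+1}\bigl([\bq,N_\infty\bq]+o(1)\bigr),\qquad G=z^{n+3}\bigl([\bq,N_\infty^2\bq]+o(1)\bigr).
\end{equation}
By Cayley-Hamilton, $[\bq,N_\infty^2\bq]=\Tr(N_\infty)[\bq,N_\infty\bq]$. This proves the degree bounds and (S1).

Setting $z=\pm\kappa$ in \eqref{WL} gives
\begin{equation}\label{special}
G(\pm\kappa)=m(\pm1)F(\pm\kappa^2),
\end{equation}
which is (S2).

Finally consider the matrix
\begin{equation}\label{gram}
B=\begin{pmatrix}[\bQ^+,N\bQ^-]&[\bQ^+,N\bv^-]\\ [\bar\bv^+,N\bQ^-]&[\bar\bv^+,N\bv^-]\end{pmatrix}=\begin{pmatrix}F&G^-\\G^+&B_{22}\end{pmatrix}.
\end{equation}
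Its determinant is $[\bQ^+,\bar\bv^+]\cdot\det N\cdot[\bQ^-,\bv^-]=-DF^{++}F^{--}$. Hence
\begin{equation}\label{B22}
FB_{22}=G^+G^--DF^{++}F^{--},
\end{equation}
which is (S3).
\end{proof}

\subsection{From the spectral variety to boundary matrices}
The next proposition is the key step. Its idea is to read \eqref{syz} as a linear equation for an unknown pair $(Q,v)$, and to take a basis of the module of solutions.

\begin{prop}\label{correspondence}
Let $(P,\Lambda)\in\Sigma$. There exist a type $e$, a boundary matrix $N$ of type $e$ and a vector $\bQ\in V_e$ such that $P=W_N(\bQ)$ and $\Lambda=L_N(\bQ)$. The type $e$ is unique, and $(N,\bQ)$ is unique up to the action of $\Gamma_e$.
\end{prop}
\begin{proof}
{\bf Step 1: the vectors $\bQ$ and $\bv$.}
Consider the equation
\begin{equation}\label{scalarsyz}
GQ=F^+v+F^-\bar v,\qquad Q\in\cP,\ v\in\cR .
\end{equation}
Write $v=v'+sv''$ with $v',v''\in\cP$. Then $v\in\cR_{k+2}$ if and only if $v'\in\cP_{k+2}$ and $v''\in\cP_{k+1}$. Equation \eqref{scalarsyz} becomes $\Lambda Q=E_1v'+E_2v''$, where
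\[
E_1=(F^++F^-)/s\in\cP_n,\qquad E_2=F^+-F^-\in\cP_{n+1}.
\]
On the projective line with coordinate $X$, the row $(\Lambda,-E_1,-E_2)$ defines a map
\[
\cO\oplus\cO(2)\oplus\cO(1)\longrightarrow\cO(n+2).
\]
This map is surjective. At a finite point $E_1$ and $E_2$ do not both vanish, because $F^+$ and $F^-$ are coprime. At infinity their leading coefficients $\kappa^{n+1}\pm\kappa^{-n-1}$ do not both vanish.

The kernel $\mathcal K$ is therefore a vector bundle of rank two and degree $1-n$. Write $\mathcal K\simeq\cO(-k_1)\oplus\cO(-k_2)$ with $k_1\geq k_2$ and $k_1+k_2=n-1$. The two summands give solutions $(Q_i,v_i)\in\cP_{k_i}\times\cR_{k_i+2}$ of \eqref{scalarsyz}. The cross product of the triples $(Q_i,v_i',v_i'')$ is a nonzero constant multiple of $(\Lambda,-E_1,-E_2)$. Hence $[\bQ,\bv]$ is a nonzero constant multiple of $sE_1-E_2=2F^-$.

We rescale the first solution so that $[\bQ,\bv]=F^-$. Conjugating gives $[\bQ,\bar\bv]=-F^+$, and pairing \eqref{syz} with $\bv$ gives $[\bar\bv,\bv]=G$. So \eqref{minors} holds.

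We claim that $k_2\geq0$. Otherwise $Q_2=0$, and then $Q_1v_2=F^-$ and $Q_1\bar v_2=-F^+$. Coprimality forces $Q_1$ to be constant, so $F^-\in\cR_1$, which is false. Thus $e=k_1-k_2$ is one of the allowed types.

{\bf Step 2: the matrix $N$.}
Since $[\bQ^-,\bar\bv^-]=-F\neq0$, there is a unique matrix $N$ over $\C(z)$ with
\begin{equation}\label{Ndef}
N\bQ^-=\bv^+,\qquad N\bar\bv^-=D\bQ^+ .
\end{equation}
Taking determinants gives $\det N=D$. Conjugating \eqref{Ndef} gives $\bar N\bQ^+=\bar\bv^-$ and $\bar N\bv^+=D\bQ^-$. Hence $\bar NN=D$, that is, $\bar N=\mathrm{adj}\,N$. It follows that $\bv=N^-\bQ^{--}$, and that $F$ and $G$ are the right hand sides of \eqref{WL}.

We show that $N$ has no poles in $\C^*$. By \eqref{Ndef} the entries of $FN$ lie in $\cR$. On the other hand, the computation leading to \eqref{gram} and \eqref{B22} is valid for our rational matrix $N$. So (S3) shows that the entries of $B$ lie in $\cR$. The two bases used in \eqref{gram} have determinants $-F^{++}$ and $F^{--}$. Therefore the entries of $F^{++}F^{--}N$ lie in $\cR$. By admissibility $F$ is coprime to $F^{++}F^{--}$, so $N$ has entries in $\cR$.

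Solving \eqref{Ndef} gives $N_{ij}=\pm(v_i^+\bar v_{3-j}^--DQ_i^+Q_{3-j}^-)/F$. Since $P$ has degree exactly $n$, this shows that $N_{ij}\in\cR_{k_i-k_j+2}$. So $N$ has the shape of a boundary matrix, and \eqref{asym} and \eqref{special} apply. By admissibility $F(\pm\kappa^2)\neq0$, so (S2) gives $m(\pm1)=A(\pm1)$. Condition (S1) gives $\Tr N_\infty=c$.

{\bf Step 3: uniqueness.}
Let $(N',\bQ')$, of type $e'$, be another such pair, and put $\bv'=N'^-\bQ'^{--}$. By \eqref{syz} it defines a map $\cO(-k_1')\oplus\cO(-k_2')\to\mathcal K$. This map is injective because $[\bQ',\bv']=F^-\neq0$. Both bundles have degree $1-n$, so it is an isomorphism. Hence $e'=e$, and $(\bQ',\bv')=(\gamma\bQ,\gamma\bv)$ with $\gamma_{ij}\in\cP_{k_i-k_j}$. By \eqref{minors}, $\det\gamma=1$. The matrix $N'$ satisfies \eqref{Ndef} for $(\bQ',\bv')$, so $N'=\gamma^+N(\gamma^-)^{-1}$.
\end{proof}

\subsection{Normal forms}\label{normalforms}
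By Lemma \ref{halves}, the triangular boundary matrices of type $e=n-1-2M$ are exactly the matrices
\[
N_{m,u}=\begin{pmatrix}\bar m&su\\0&m\end{pmatrix},\qquad (m,M)\text{ a resonance},\quad u\in\cP_{1+e}.
\]
Every boundary matrix of type $e\geq2$ is triangular, since then $\cP_{1-e}=0$.

It remains to treat the smallest type, which is $e=1$ for even $n$ and $e=0$ for odd $n$. For this $e$, define $h,\delta\in\cP_2$ by
\[
h=\frac{c}{\kappa^e+\kappa^{-e}}\,s^2+\frac{A(1)-A(-1)}{4}\,X+\frac{A(1)+A(-1)}2,\qquad \delta=\frac{h^2-D}{s^2}.
\]
For even $n$ put $(u,w)=(\delta,1)$. For odd $n$ choose any factorization $\delta=uw$ with $u,w\in\cP_1$. In both cases
\[
N_\circ=\begin{pmatrix}h&su\\sw&h\end{pmatrix}
\]
is a boundary matrix of type $e$, and $W_{N_\circ}(\bQ)$ is the right hand side of \eqref{introW}.

We call the parameters \emph{balanced} if $n$ is odd and there is a resonance with $M=(n-1)/2$.

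\begin{lem}\label{normal}
\textup{\bf(i)} If the parameters are balanced, every boundary matrix is gauge equivalent to a triangular one.

\textup{\bf(ii)} Otherwise every boundary matrix is either triangular or gauge equivalent to $N_\circ$. The matrix $N_\circ$ is not gauge equivalent to a triangular one, and its stabilizer in the gauge group is $\{\pm1\}$.
\end{lem}
\begin{proof}
Let $e=1$, so that $w$ is a constant. The gauge transformation $\left(\begin{smallmatrix}\lambda&R\\0&\lambda^{-1}\end{smallmatrix}\right)$, with $R\in\cP_1$, replaces $(w,m)$ by $(\lambda^{-2}w,\ m-\lambda^{-1}swR^-)$. So the vanishing of $w$ is gauge invariant, and the stabilizer of $N_\circ$ is $\{\pm1\}$.

If $w\neq0$ we may scale it to $1$. By \eqref{bm} we have $m-h=s\rho$, where $\rho\in\cR_1$ satisfies $\kappa\rho_1=\kappa^{-1}\rho_{-1}$. This means that $\rho=R^-$ with $R\in\cP_1$. So we can arrange that $m=h$, and then $\det N=D$ forces $N=N_\circ$.

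Let $e=0$. By \eqref{bm}, $m+\bar m=2h$. Hence $N=h+sU$, where $U=U_0+XU_1$ with $U_0,U_1\in\mathfrak{sl}_2(\C)$ and $-\det U=\delta$. The gauge group acts by conjugation. The polynomial $\delta$ encodes the Gram matrix of $(U_0,U_1)$ for the trace form. This Gram matrix is singular if and only if $\delta=\ell^2$ for some $\ell\in\cP_1$. That in turn holds if and only if a triangular matrix of type $0$ exists, namely with $m=h\pm s\ell$. So it holds exactly for balanced parameters.

If the Gram matrix is singular, then either $U_0,U_1$ are linearly dependent, or their span is orthogonal to a nonzero nilpotent element. In both cases they lie in a Borel subalgebra. This proves (i).

If it is nonsingular, Witt's theorem shows that it determines $(U_0,U_1)$ up to the orthogonal group of $\mathfrak{sl}_2(\C)$. The reflection in the plane spanned by $U_0,U_1$ fixes the pair. So the pair is determined up to the special orthogonal group, that is, up to conjugation. For $N_\circ$ the polynomials $u,w$ are linearly independent, so $U_0,U_1$ span the off-diagonal matrices. They have no common eigenvector, and only scalars commute with them.
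\end{proof}

\section{The spectrum}

\subsection{Irreducible components}
If $W_N(\bQ)$ is admissible, dividing $(W_N(\bQ),L_N(\bQ))$ by the leading coefficient of $W_N(\bQ)$ gives a point of $\Sigma$, by Lemma \ref{forward}. We call it the point \emph{represented} by $(N,\bQ)$. We first check that each normal form represents some point.

\begin{lem}\label{nonempty}
\textup{\bf(i)} If the parameters are not balanced, then $W_{N_\circ}(\bQ)$ is admissible for generic $\bQ$.

\textup{\bf(ii)} For every resonance $(m,M)$, the polynomial $W_{N_{m,u}}(\bQ)$ is admissible for generic $(u,\bQ)$.
\end{lem}
\begin{proof}
Admissibility is an open condition. If $M=0$ in (ii), then $\bQ=(0,1)^T$ gives $W=-u$, an arbitrary element of $\cP_n$. So assume that $M\geq1$, and fix $u$ of degree $1+e$ and coprime to $D$. We now treat (i) and (ii) together.

In both cases $N_\infty$ has a nonzero off-diagonal entry. By \eqref{asym}, $W_N(\bQ)$ has degree $n$ for generic $\bQ$. Moreover $N(z)\neq0$ for $z\neq\pm1$.

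For $z\in\C^*$ let $F_z$ be the quadratic form $\bQ\mapsto[\bQ(\kappa z),N(z)\bQ(z/\kappa)]$ on $V_e$. Let $z\neq\pm1$, so that $X(\kappa z)\neq X(z/\kappa)$. If $k_2\geq1$, the two vectors $\bQ(\kappa^{\pm1}z)$ can be prescribed freely, so $F_z$ has rank $2\,\mathrm{rk}\,N(z)$. The only remaining case is $N=N_\circ$ with $n=2$. There
\[
F_z=s\Bigl(Q_1^+-\frac hsQ_2\Bigr)\Bigl(Q_1^-+\frac hsQ_2\Bigr)+\frac DsQ_2^2 .
\]
In all cases $F_z\neq0$ for $z\neq\pm1$. For all but finitely many $z$, the form $F_z$ has rank at least three and is therefore irreducible.

The forms $F_{\kappa z}$ and $F_{z/\kappa}$ are proportional for only finitely many $z$. Otherwise every ratio $W_N(\bQ)/W_N(\bQ')$ would be invariant under $z\mapsto\kappa^2z$. Take $\bQ'=(1,0)^T$ in case (i) and $\bQ'=(0,1)^T$ in case (ii), and take $\bQ=X\bQ'$. The ratio is then $X^+X^-=z^2+z^{-2}+\kappa^2+\kappa^{-2}$, which is not invariant because $\kappa^4\neq1$.

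So the common zero set of $F_{\kappa z}$ and $F_{z/\kappa}$ in $V_e$ has dimension $n-1$ for all but finitely many $z$. It has dimension at most $n$ for every $z$, because $\kappa z$ and $z/\kappa$ do not both lie in $\{\pm1\}$. The union of these sets over all $z$ is therefore not dense in $V_e$.
\end{proof}

For a resonance $(m,M)$, let $\Sigma_{m,M}$ be the closure in $\Sigma$ of the set of points represented by the pairs $(N_{m,u},\bQ)$ of type $n-1-2M$. For parameters that are not balanced, let $\Sigma_\circ$ be the closure of the set of points represented by the pairs $(N_\circ,\bQ)$.

\begin{thm}\label{components}
The irreducible components of $\Sigma$ are the varieties $\Sigma_{m,M}$, one for each resonance, together with $\Sigma_\circ$ if the parameters are not balanced. They are pairwise distinct, and each is a rational variety of dimension $n$.
\end{thm}
\begin{proof}
These varieties cover $\Sigma$ by Proposition \ref{correspondence} and Lemma \ref{normal}. By Lemma \ref{nonempty} each is the closure of the image of a nonempty open subset of a vector space, so each is irreducible. By Lemma \ref{finite} each has dimension at most $n$.

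Consider $\Sigma_\circ$. By the uniqueness in Proposition \ref{correspondence} and by Lemma \ref{normal}(ii), the rational map $\mathbb P(V_e)\dashrightarrow\Sigma_\circ$ is injective where $W_{N_\circ}(\bQ)$ is admissible. So $\Sigma_\circ$ is rational of dimension $n$.

Consider $\Sigma_{m,M}$. If $e=0$, write $m=h+s\ell$ and restrict to the dense open set where $u\notin\C\ell$. Then $(1,0)^T$ spans the only constant eigenline of $N_{m,u}$. With this restriction, and for any $e$, a gauge transformation between two triangular boundary matrices is upper triangular. It therefore preserves $m$, and it preserves $Q_2$ up to a scalar. Let $\Sigma^0_{m,M}$ be the dense subset of $\Sigma_{m,M}$ represented by these pairs.

The pairs $(u,\bQ)$ form a space of dimension $n+e+3$. The upper triangular gauge transformations form a group of dimension $e+2$. Two pairs that represent the same point differ by such a transformation and a rescaling of $\bQ$. Hence $\dim\Sigma_{m,M}\geq n$, and equality holds.

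The sets $\Sigma^0_{m,M}$ are pairwise disjoint, since $e$ and $m$ are determined by the point. They are also disjoint from the set of points represented by $N_\circ$. Disjoint constructible sets cannot be dense in the same irreducible variety, so the listed varieties are distinct. As they all have dimension $n$, they are the irreducible components.

It remains to show that $\Sigma_{m,M}$ is rational. The second entry of \eqref{syz} is Baxter's equation
\begin{equation}\label{TQ}
GQ_2=F^+m^-Q_2^{--}+F^-\bar m^+Q_2^{++},\qquad Q_2\in\cP_M .
\end{equation}
So a point of $\Sigma^0_{m,M}$ determines, and is determined by, the pair $(\C Q_2,P)$. For fixed $Q_2$, the expression \eqref{Wexplicit} is linear in $(u,Q_1)$. The images of these linear maps form a vector bundle over a dense open subset of $\mathbb P(\cP_M)$, and $\Sigma_{m,M}$ is birational to its projectivization.
\end{proof}

\subsection{Completeness of the Bethe ansatz}

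\begin{lem}\label{basepoint}
If there is no resonance, then $W_{N_\circ}(\bQ)\neq0$ for all $\bQ\neq0$.
\end{lem}
\begin{proof}
Write $N=N_\circ$, and suppose that $W_N(\bQ)=0$ with $\bQ\neq0$. Since $W_N(f\bQ)=f^+f^-W_N(\bQ)$ for $f\in\cP$, we may assume that $Q_1$ and $Q_2$ are coprime. Then $N\bQ^-=\mu\bQ^+$ for some $\mu\in\cR$. From $\bar NN=D$ we get $\mu\bar\mu=D$. Setting $z=\pm1$ gives $\mu(\pm1)=A(\pm1)$.

Let $j$ be maximal such that $Q_i\in\cP_{k_i-j}$ for $i=1,2$. Then $0\leq j\leq k_1\leq n-1$, and $\bQ=z^{-j}Z(z)(\bq+o(1))$ with $\bq\neq0$. Letting $z\to\infty$ in $N\bQ^-=\mu\bQ^+$ shows that $\bq$ is an eigenvector of $N_\infty$. The eigenvalues of $N_\infty$ are $\psi^{\pm1}$, and we find $\mu\sim\kappa^{1-n+2j}\psi^{\pm1}z^2$.

Since $\mu\bar\mu=D$, it follows that $\mu\in\cR_2$. By Lemma \ref{halves}, $\mu=A_I$ with $\#I$ even. Then $\psi^{\pm1}=g_I\kappa^{n-1-2j}$, so \eqref{Nep} holds. This is a contradiction.
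\end{proof}

\begin{thm}\label{Bethe}
Let $\bm t$ be such that $P$ is admissible, for example $\bm t=(1,\ldots,1)$.
\begin{enumerate}
\item[{\bf(i)}] For all boundary parameters, $\Sigma_P$ is the set of eigenvalues of $\TT(z;\bm t)$. Thus the eigenvalues are exactly the polynomials $L_N(\bQ)$ with $W_N(\bQ)=P$, where $N$ runs through $N_\circ$ and the matrices $N_{m,u}$.
\item[{\bf(ii)}] If \eqref{Nep} fails, the map $\bQ\mapsto L_{N_\circ}(\bQ)$ is a bijection from the solutions of \eqref{introW}, taken up to sign, onto the eigenvalues. The algebraic multiplicity of an eigenvalue equals the multiplicity of the corresponding solution. For generic $\bm t$ the spectrum is simple.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that there is no resonance. By Proposition \ref{correspondence} and Lemma \ref{normal}, the map in (ii) is a bijection onto $\Sigma_P$. By Lemma \ref{basepoint}, $W_{N_\circ}$ defines a morphism $\mathbb P^n\to\mathbb P^n$ given by quadrics. Such a morphism is finite of degree $2^n$. So $\Sigma_P$ has $2^n$ points for generic $P$.

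Let $\mathcal E$ be the set of pairs $(P,\Lambda)\in\Sigma$ such that $\Lambda$ is an eigenvalue. The existence of a joint eigenvector is a closed condition on $(\bm t,\Lambda)$, and the map $\bm t\mapsto P$ is finite. So $\mathcal E$ is closed. By Lemma \ref{finite}, $\mathcal E$ meets every fibre $\Sigma_P$, so it has dimension $n$. By Theorem \ref{components}, $\Sigma$ is irreducible of dimension $n$. Hence $\mathcal E=\Sigma$.

It follows that for generic $\bm t$ there are $2^n$ distinct eigenvalues, each of multiplicity one. For arbitrary admissible $P$, both multiplicities in (ii) count the points of a nearby generic fibre that tend to the given point. This proves (ii).

To prove (i) in general, let the six boundary parameters vary along with $P$. The union $\widetilde\Sigma$ of all spectral varieties is cut out by $n$ equations in an affine bundle of rank $n$ over the space of parameters and admissible polynomials. So each component of $\widetilde\Sigma$ has dimension at least that of the base. The fibres are finite by Lemma \ref{finite}, so each component dominates the base. The points with nonresonant parameters are therefore dense in $\widetilde\Sigma$. They are eigenvalues, and being an eigenvalue is a closed condition. Hence all points of $\widetilde\Sigma$ are eigenvalues. The second sentence of (i) follows from Lemma \ref{forward}, Proposition \ref{correspondence} and Lemma \ref{normal}.
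\end{proof}

By (T2) and (T4), $\chi=\det(y-\TT(z;\bm t))$ is a polynomial in $y$, $X$ and the coefficients of $P$.

\begin{cor}\label{charpoly}
The distinct irreducible factors of $\chi$ correspond bijectively to the components listed in Theorem \ref{components}. The polynomial $\chi$ is irreducible if and only if \eqref{Nep} fails.
\end{cor}
\begin{proof}
Let $K$ be the field of rational functions in the coefficients of $P$. By Theorem \ref{Bethe}(i), the roots of $\chi$ in $\overline K[X]$ are the points of the geometric generic fibre of $\Sigma$. Their Galois orbits correspond both to the irreducible factors of $\chi$ and to the components of $\Sigma$. If \eqref{Nep} fails there is one component and the roots are simple, so $\chi$ is irreducible.

Suppose that $(A_I,M)$ is a resonance. Perturb $\kappa_0,\kappa_n,\upsilon_0,\upsilon_n$ generically, and adjust $\psi$ so that the resonance persists. If $M<(n-1)/2$, Theorem \ref{components} gives at least two components. If $M=(n-1)/2$, then $(\bar A_I,M)$ is a second resonance, different from the first, and again there are at least two components. So the perturbed polynomials $\chi$ are reducible. They are monic in $y$ and have bounded degree, so their limit is reducible too.
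\end{proof}

\begin{rema}
Let $n$ be even, and let $\phi$ be any meromorphic solution of
\[
(s^+h^-+s^-h^+)\,\phi=s^+A^-\phi^{--}+s^-\bar A^+\phi^{++}.
\]
This is the Askey-Wilson difference equation with base $\kappa^{-2}$ and parameters $a_k/\kappa$; its eigenvalue is determined by $\psi$. Put $\bm\phi=\bigl((\bar A^+\phi^{++}-h^+\phi)/s^+,\ \phi\bigr)^T$. Then $N_\circ\bm\phi^-=\bar A\bm\phi^+$. Pairing \eqref{syz} with $\bm\phi$ shows that $\mathcal Q=[\bm\phi,\bQ]$ satisfies
\[
G\mathcal Q=F^+A^-\mathcal Q^{--}+F^-\bar A^+\mathcal Q^{++}.
\]
So for generic boundaries, Baxter's equation without inhomogeneous term is solved by polynomial combinations of a solution of the Askey-Wilson equation and its shift.
\end{rema}

\section{Rational eigenvalues}

A \emph{rational eigenvalue} is an eigenvalue, defined for generic $\bm t$, whose coefficients are rational functions of the coefficients of $P$. Equivalently, it is a factor of $\chi$ of degree one in $y$.

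\begin{thm}\label{RSthm}
Let $n\geq3$. The rational eigenvalues are exactly the following, where $I$ has even cardinality.
\begin{enumerate}
\item[{\bf(i)}] If $g_I\kappa^{n-1}\in\{\psi,\psi^{-1}\}$, the polynomial
\[
\Lambda=\frac{s^+A_I^-P^++s^-\bar A_I^+P^-}{s}.
\]
\item[{\bf(ii)}] If $\kappa^6=1$, if the four numbers $b_k^I$ can be split into two pairs that each have product $\kappa^2$, and if $\psi+\psi^{-1}=-\kappa^{3n+1}g_I$, the polynomial
\[
\Lambda(z)=-\kappa^3A_I(z/\kappa)\,P(\kappa^3z).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Lambda$ be a rational eigenvalue. Its coefficients are eigenvalues of matrices over $\C[t_1^{\pm1},\ldots,t_n^{\pm1}]$. They are integral over this ring and rational, so they lie in it. As $t_i\to0$ or $t_i\to\infty$ they are $O(|t_i|+|t_i|^{-1})$, because the matrix entries are. They are therefore symmetric polynomials of degree at most one in each $t_i+t_i^{-1}$. Consequently $\Lambda=\mathcal L(P)$ for a linear map $\mathcal L:\cP_n\to\cP_{n+2}$. By continuity and homogeneity, (S1) and (S2) hold for all $P\in\cP_n$, and so does the vanishing of $G^+G^--DF^{++}F^{--}$ at the zeros of $P$.

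Fix a generic $t\in\C^*$. On the hyperplane $\{P\in\cP_n\mid P(t)=0\}$, the product of linear forms $\mathcal L(P)(\kappa t)\cdot\mathcal L(P)(t/\kappa)$ is a nonzero multiple of $P(\kappa^2t)P(t/\kappa^2)$. By unique factorization, $\mathcal L(P)(\kappa t)$ is a nonzero multiple of $P(\kappa^2t)$ or of $P(t/\kappa^2)$ on this hyperplane. One of the two alternatives occurs for infinitely many $t$. So there are $f,f_1\in\C(z)$ with $f\neq0$ such that one of the following holds for all $P$:
\[
\text{(a)}\ \ G=fF^++f_1F^-,\qquad\qquad\text{(b)}\ \ \Lambda(z)=f(z)P(z/\kappa^3)+f_1(z)P(z/\kappa).
\]

{\bf Case (a).} From $\bar G=-G$ we get $f_1=\bar f$. Taking $P=1$ and $P=X$ gives
\[
(\kappa-\kappa^{-1})s^+f=\mathcal L(X)-X^-\mathcal L(1).
\]
By (S2) the right hand side vanishes at $z=\pm\kappa^{-1}$, so $f\in\cR$. Put $m=f^+$. Evaluating at a generic zero of $P$, condition (S3) gives $m\bar m=D$. So the extreme exponents of $m$ are $j-2$ and $j+2$ for some integer $j$. Since $G\in\cR_{n+3}$ for $P=X^n$, we must have $j=0$.

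Condition (S2) now gives $m(\pm1)=A(\pm1)$, so $m=A_I$ by Lemma \ref{halves}. Condition (S1) reads $g_I\kappa^{n-1}+g_I^{-1}\kappa^{1-n}=c$. This is (i). Conversely, the polynomial in (i) is \eqref{TQ} with $M=0$ and $Q_2=1$. It is an eigenvalue by Theorem \ref{Bethe}(i).

{\bf Case (b).} From $\bar\Lambda=\Lambda$ we get
\[
fP(z/\kappa^3)+f_1P(z/\kappa)=\bar fP(\kappa^3z)+\bar f_1P(\kappa z)\qquad\text{for all }P\in\cP_n .
\]
If $\kappa^6\neq1$, then for generic $z$ the four points $\kappa^{\pm1}z,\kappa^{\pm3}z$ have distinct values of $X$. Since $n\geq3$, this forces $f=0$, a contradiction. So $\kappa^6=1$. The same argument with three distinct points gives $f_1=0$ and $f=\bar f$. Then $f=\mathcal L(1)$ is a polynomial in $X$, and taking $P=X^n$ shows that $f\in\cP_2$.

It remains to decide when $\Lambda(z)=f(z)P(\kappa^3z)$, with $f\in\cP_2$ and $\kappa^3=\pm1$, satisfies (S1)--(S3). Put $m=-\kappa^3f^+$. Then $G(z)=-m^-(z)F(\kappa^3z)$ and $m\bar m=f^+f^-$. Using $\kappa^4=\kappa^{-2}$ we find
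\[
G^+G^-=m\bar m\,F^{++}F^{--},\qquad G(\pm\kappa)=m(\pm1)F(\pm\kappa^2).
\]
So (S2) and (S3) hold for all $P$ if and only if $m=A_I$ with $\#I$ even. Condition (S1) then reads $c=-\kappa^{3n+1}g_I$.

Finally, $f=-\kappa^3A_I^-$ lies in $\cP$ if and only if $\prod_k(1-b_k^Iz/\kappa)$ is palindromic. This holds if and only if the numbers $b_k^I/\kappa$ form two reciprocal pairs. We have obtained (ii), and Theorem \ref{Bethe}(i) shows that this polynomial is an eigenvalue.
\end{proof}

\begin{rema}
{\bf(i)} For $I=\emptyset$, the condition in Theorem \ref{RSthm}(i) is $\psi=(\kappa_0\kappa_n\kappa^{n-1})^{\pm1}$. This is the condition for Laurent polynomial solutions in \cite[\S5.3]{SV}, at $q=1$.

{\bf(ii)} Let $\kappa^3=1$, $\kappa_0=\kappa_n$, $\kappa_0^2=-\kappa$ and $\psi+\psi^{-1}=1$, with $\upsilon_0,\upsilon_n$ arbitrary. Then Theorem \ref{RSthm}(ii) applies with $I=\{1,2,3,4\}$, each pair coming from one boundary. In the notation of \cite[\S\S2.4,\,3.3]{SV} we have $\delta=\delta_0=\delta_n=\beta_0\beta_1=1$, so this is the $O(1)$ loop model of \cite{dGPS}.

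{\bf(iii)} The pairs may also mix the two boundaries. For example, let $\kappa^3=1$, $\kappa_0\kappa_n=\kappa^2$, $\upsilon_0\upsilon_n=1$ and $\psi+\psi^{-1}=-1$, with $\kappa_0,\upsilon_0$ arbitrary. Then Theorem \ref{RSthm}(ii) applies with $I=\emptyset$, although the boundary loop weights are now generic. Up to signs, the families in {\bf(ii)} and {\bf(iii)} are related by permuting and inverting the $a_k$. By Theorem \ref{RSthm}, for $n\geq3$ and $\kappa^4\neq1$ there are no Razumov-Stroganov points of any other kind.
\end{rema}

\end{document}
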